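\documentclass[leqno, 10pt]{amsart}
\usepackage{amssymb, mathtools, hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={cyan}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
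\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\newterm}{\textsf}

\title[Rouquier dimension is topological dimension]{Rouquier dimension is topological dimension for special, solvable and three-dimensional aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that constructible sheaves with any fixed singular support on a closed aspherical $n$-manifold have Rouquier dimension $n$, provided that the fundamental group is virtually compact special or virtually polycyclic, or that $n\leq 3$. For local systems on an arbitrary closed manifold, we show that maximal Rouquier dimension forces the fundamental group to have infinitely many finite quotients. We also compute the Rouquier dimension of the wrapped Fukaya category of the cotangent bundle of every closed $3$-manifold, and disprove a conjecture of Hanlon-Hicks-Lazarev.
\end{abstract}

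\maketitle

\section{Introduction}

The Rouquier dimension of a triangulated category is the least number of cones with which a single object builds all the others, up to sums, shifts and summands \cite{Rou08}. An upper bound requires one efficient generator. A lower bound has to rule out every generator at once.

Orlov \cite{Orl09} conjectured that for coherent sheaves on a smooth variety this number is the dimension of the variety. Favero-Huang \cite{FH23} and Hanlon-Hicks-Lazarev \cite{HHL24} proved the toric case. The argument of \cite{FH23} is topological. For a closed $n$-manifold $M$ and a Lagrangian skeleton $\Lambda\subset T^*M$, it gives
\begin{equation}\label{eq: FH}
\rdim Sh^w_\Lambda(M)\leq n,
\end{equation}
and toric varieties arise when $M$ is a torus. The topological counterpart of Orlov's problem is to decide when \eqref{eq: FH} is an equality.

The smallest of these categories is the category $\Loc^w(M)$ of compact local systems. It is also the split-closed wrapped Fukaya category of $T^*M$, with its standard background class \cite{Abo11, Abo12}. Its Rouquier dimension was studied by Bai-C\^ot\'e \cite{BC21}, and Hanlon-Hicks-Lazarev ask for its value in \cite[Question A]{HHL23}. The lower bounds of \cite{BC21} come from commutative rings acting through Hochschild cohomology. They are sharp for tori and spheres. They say nothing about a hyperbolic manifold, whose group algebra has trivial center and finite Hochschild dimension. The cup length bounds the generation time of one particular generator \cite{FH23, HHL23}, and this suggested a general lower bound.

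\begin{conjecture}[{Hanlon-Hicks-Lazarev \cite[\S1.2]{HHL23}}]\label{conj: HHL}
The cup length of $M$ is at most $\rdim \Loc^w(M)$.
\end{conjecture}

We show that the relevant invariant is a different one. Call a closed oriented $n$-manifold $M$ \newterm{essential} if its fundamental class has nonzero image in $H_n(\pi_1M;\C)$. Aspherical manifolds are essential.

\begin{theorem}[=Corollary \ref{cor: main}]\label{thm: main intro}
Let $M$ be a closed oriented $n$-manifold. Suppose that $\pi_1M$ is virtually compact special or virtually polycyclic, or that $n\leq 3$. Then $\rdim \Loc^w(M)=n$ if and only if $M$ is essential. In that case $\rdim Sh^w_\Lambda(M)=n$ for every Lagrangian skeleton $\Lambda$.
\end{theorem}

Special groups are those of Haglund-Wise \cite{HW08}. By Agol's theorem \cite{Ago13}, Theorem~\ref{thm: main intro} covers every closed aspherical manifold with cubulated word-hyperbolic fundamental group. This includes the closed arithmetic hyperbolic manifolds of simplest type in all dimensions \cite{BHW11}. In dimension three we obtain every value.

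\begin{theorem}[=Corollary \ref{cor: three}]
Let $M$ be a closed $3$-manifold. Then $\rdim \Loc^w(M)$ is $1$ if $\pi_1M$ is finite, $2$ if $\pi_1M$ is infinite and virtually free, and $3$ otherwise.
\end{theorem}

Some hypothesis on the group is needed, because Rouquier dimension sees finite quotients.

\begin{theorem}[=Theorem \ref{thm: finite quotients}]\label{thm: quotients intro}
Let $M$ be a closed manifold of dimension $n\geq 2$. If $\rdim \Loc^w(M)=n$, then $\pi_1M$ has infinitely many subgroups of finite index.
\end{theorem}

It follows that the equivalence in Theorem~\ref{thm: main intro} fails for general $4$-manifolds (Example~\ref{ex: Thompson}). Conjecture~\ref{conj: HHL} also fails, although part of it survives.

\begin{theorem}[=Corollary \ref{cor: cup length}]
We have $\rdim \Loc^w(\mathbb{CP}^n)=1$ for all $n\geq 1$, so Conjecture~\ref{conj: HHL} is false. Over $\C$ it becomes true if only products of classes of odd degree are counted.
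\end{theorem}

Our lower bound follows the principle, due to Rouquier \cite{Rou08} and Oppermann \cite{Opp09}, that a fixed generator looks free at a general point. A polycyclic group need not have enough families of representations to supply such a point. We find one by arithmetic instead, using the generic freeness of Hall \cite{Hal59} and the normal subgroups that Roseblade \cite{Ros73} calls plinths. We then show that the fundamental classes in Theorem~\ref{thm: main intro} can be detected in virtually polycyclic groups. For special groups this is a unipotent version of Serre's notion of a good group.

We do not obtain a criterion for all manifolds. Irreducible locally symmetric spaces of higher rank, for instance, lie in the gap between Theorems~\ref{thm: main intro} and~\ref{thm: quotients intro}. Our strict upper bounds are proved only for local systems, and we prove no new case of Orlov's conjecture for varieties.

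\section*{Notation and conventions}
\begin{itemize}
\item Coefficients are in $\C$ and categories are dg derived. Manifolds are smooth and connected, and finite complexes are connected.
\item $\Loc^\diamond(X)$ is the category of all local systems on $X$, that is, of dg modules over $C_*(\Omega X)$. Its compact objects form $\Loc^w(X)$. We regard representations of $\pi_1X$ as local systems in degree $0$.
\item The \newterm{probe} $\cP_x$ corepresents the stalk at $x$. We write $\cP$ when $x$ does not matter.
\item For a map $f$, the left adjoint of $f^*$ on local systems is $f_!$. It preserves compact objects and satisfies the projection formula.
\item A \newterm{Lagrangian skeleton} is a closed subskeleton, containing the zero section, of the skeleton of a regular CW stratification. The categories $Sh^\diamond_\Lambda(M)$ and $Sh^w_\Lambda(M)$ are as in \cite{FH23}.
\item $\langle K\rangle_m$ consists of the summands of objects with an $m$-step filtration by finite sums of shifts of $K$. Allowing infinite sums gives $\langle K\rangle^\diamond_m$. The generation time $t(K)$ is the least $m$ such that $\langle K\rangle_{m+1}$ is the whole category, and $\rdim$ is the minimum of $t(K)$.
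\item A morphism is \newterm{$K$-ghost} if $\Hom^*(K,-)$ sends it to zero.
\end{itemize}

\section{Generation time for arbitrary generators}

We use three standard facts, in which $K$ and $E$ are compact.
\begin{enumerate}
\item[(F1)] If some composite of $m$ $K$-ghost maps with source $E$ is nonzero, then $E\notin\langle K\rangle_m$, and hence $t(K)\geq m$. The other objects in the chain need not be compact. This is the ghost lemma \cite[Lemma 4.11]{Rou08}.
\item[(F2)] If $E\in\langle K\rangle^\diamond_m$, then $E\in\langle K\rangle_m$ \cite[Proposition 2.2.4]{BV03}.
\item[(F3)] An exact functor is \newterm{dense} if every object of the target is a summand of an object in the image. The Rouquier dimension of the target is then at most that of the source.
\end{enumerate}
For any local system $E$, the object $\cP_x\otimes E\cong \cP_x\otimes_\C E_x$ is a sum of shifts of $\cP$. Tensoring with $E$ and using (F2), we get
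\begin{equation}\label{eq: unit}
\C_X\in\langle \cP\rangle^\diamond_{m+1}\ \Longrightarrow\ t(\cP)\leq m .
\end{equation}
If $X$ is a finite complex, its skeleta filter $\C_X$ with graded pieces $\bigoplus_{\dim\sigma=j}\cP_\sigma[j]$. So $t(\cP)\leq\dim X$, and a local system on $X$ is compact whenever its stalk has finite-dimensional total cohomology.

\begin{lemma}\label{lem: reductions}
\leavevmode
\begin{enumerate}
\item For a closed $n$-manifold $M$ and a Lagrangian skeleton $\Lambda$,
\[
\rdim \Loc^w(M)\leq \rdim Sh^w_\Lambda(M)\leq n.
\]
\item If $p:X'\to X$ is a finite connected covering, then $\rdim \Loc^w(X')=\rdim \Loc^w(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The upper bound in (1) is \cite[Theorem 2.14]{FH23}. Local systems are the sheaves with singular support in the zero section. The stop removal functor $Sh^w_\Lambda(M)\to \Loc^w(M)$ is dense (see the proof of \cite[Lemma 2.13]{FH23}), so (F3) gives the lower bound.

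In (2), both $p^*$ and $p_!\cong p_*$ preserve compact objects. The identity functor is a summand of $p^*p_!$. It is also a summand of $p_!p^*$, since $\deg p$ is invertible in $\C$. So both functors are dense.
\end{proof}

We now construct a general point of a polycyclic group. For the following facts see \cite{Seg83}. A virtually polycyclic group $G$ is residually finite, and $\C G$ is noetherian. It has a subgroup of finite index that is poly-$\Z$, meaning that it has a subnormal series with infinite cyclic factors. The number of these factors is the Hirsch length $h(G)$.

Let $B$ be an abelian normal subgroup of $G$. For $f\in \C B$, put
\[
U_f:=\{\chi:B\to\C^*\mid \chi(gfg^{-1})\neq 0\text{ for all }g\in G\}.
\]
This set of characters is $G$-invariant, and $U_{ff'}=U_f\cap U_{f'}$. The next lemma is a form of Hall's generic freeness \cite{Hal59, Ros73}.

\begin{lemma}\label{lem: Hall}
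Suppose that $B\cong\Z^r$ and that $G/B$ is poly-$\Z$. For every finitely generated right $\C G$-module $H$ there is a nonzero $f\in\C B$ such that
\[
\Tor^{\C B}_{>0}(H,\C_\chi)=0\quad\text{for all }\chi\in U_f .
\]
\end{lemma}
\begin{proof}
Choose a series $B=G_0\lhd G_1\lhd\dots\lhd G_s=G$ with infinite cyclic factors. We prove the assertion for finitely generated $\C G_i$-modules by induction on $i$, with $U_f$ always defined using all of $G$. For $i=0$ it is generic freeness over the domain $\C B$.

Let $t$ generate $G_{i+1}$ modulo $G_i$. Let $H$ be generated over $\C G_{i+1}$ by a finitely generated $\C G_i$-submodule $L$, and put $H_{[a,b]}=\sum_{a\leq j\leq b}Lt^j$. Starting from $L$ and enlarging the interval alternately at its two ends gives an exhaustive filtration of $H$ by $\C G_i$-submodules. Multiplication by a power of $t$ carries each graded piece onto $L$ or onto one of
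\[
L/(L\cap H_{[-\ell,-1]}),\qquad L/(L\cap H_{[1,\ell]})\qquad(\ell\geq 1).
\]
Since $L$ is noetherian, this list contains only finitely many modules. By induction one $f$ works for all of them. Multiplication by a power of $t$ twists the action of $B$ by conjugation, which preserves $U_f$. So $f$ works for every graded piece, and therefore for $H$.
\end{proof}

The set $U_f$ is the complement of infinitely many hypersurfaces. We need a torsion point in it.

\begin{lemma}\label{lem: torsion point}
Let $B$ be a lattice in a number field $F$, contained in the ring of integers $\mathcal O_F$. Suppose that $G$ acts on $B$ through multiplication by units of $\mathcal O_F$. Then for every nonzero $f\in\C B$, the set $U_f$ contains a character of finite order.
\end{lemma}
\begin{proof}
Write $f=\sum_{b\in S}c_b[b]$ with $S\subset B$ finite and all $c_b\neq 0$. The field $k$ generated by the $c_b$ is finitely generated over $\Q$. Hence $\Phi_p=1+x+\dots+x^{p-1}$ is irreducible over $k$ for all but finitely many primes $p$.

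The field $F$ has infinitely many primes of degree one. Choose one, $\mathfrak p$, lying over a prime $p>|S|$ for which $\Phi_p$ is irreducible over $k$, and such that the elements of $S$ are distinct modulo $\mathfrak p$. Write $\bar b\in\{0,\dots,p-1\}$ for the residue of $b$. Let $\zeta$ be a primitive $p$-th root of unity and put $\chi(b)=\zeta^{\bar b}$.

If $g\in G$ acts by the unit $u$, then
\[
\chi(gfg^{-1})=\sum_{b\in S}c_b\,\zeta^{\overline{ub}}.
\]
The exponents are distinct. So this is the value at $\zeta$ of a nonzero polynomial over $k$ of degree at most $p-1$ with fewer than $p$ terms. Such a polynomial is not a multiple of $\Phi_p$, and the value is nonzero.
\end{proof}

\begin{proposition}\label{prop: general point}
Let $G$ be virtually polycyclic and let $H$ be a finitely generated right $\C G$-module. There is a nonzero finite-dimensional representation $V$ of $G$ with
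\[
\Tor^{\C G}_{>0}(H,V)=0.
\]
\end{proposition}
\begin{proof}
If $G'$ has finite index in $G$, then $H$ is finitely generated over $\C G'$, and $\Tor^{\C G}_*(H,\Ind V)=\Tor^{\C G'}_*(H,V)$. So we may pass to subgroups of finite index at will. We use induction on $h(G)$. When $h(G)=0$ we may take $G$ trivial.

Let $h(G)>0$ and assume that $G$ is poly-$\Z$. The last nontrivial term $B_0$ of its derived series is free abelian and normal. By the Lie-Kolchin theorem, after passing to finite index, $[G,G]$ acts unipotently on $B_0\otimes\Q$. Let $F\subset B_0\otimes\Q$ be an irreducible subrepresentation. The vectors in $F$ fixed by $[G,G]$ form a nonzero subrepresentation, so $[G,G]$ acts trivially on $F$. The image of $\Q G$ in the endomorphisms of $F$ is then a number field, and $F$ is one-dimensional over it.

Put $B=B_0\cap F$. We identify $F$ with this field in such a way that $B\subset\mathcal O_F$. Since $G$ preserves the lattice $B$, it acts by units. Passing to a subgroup of finite index containing $B$, we may assume that $G/B$ is poly-$\Z$. Lemmas~\ref{lem: Hall} and~\ref{lem: torsion point} now give a character $\chi$ of $B$, of some finite order $e$, with
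\begin{equation}\label{eq: flat along B}
\Tor^{\C B}_{>0}(H,\C_\chi)=0.
\end{equation}

Since $G/eB$ is residually finite, $G$ has a normal subgroup $N$ of finite index with $N\cap B=eB$. Replace $G$ by $BN$. Then $\chi$ extends to a character $\widetilde\chi$ of $G$ that is trivial on $N$. Put $H'=H\otimes_{\C B}\C_\chi$. This is a finitely generated right $\C[G/B]$-module under $h\cdot g=\widetilde\chi(g)^{-1}hg$. By induction, $G/B$ has a nonzero finite-dimensional representation $V'$ with $\Tor_{>0}^{\C[G/B]}(H',V')=0$. For $V=\C_{\widetilde\chi}\otimes V'$ we get
\begin{align*}
H\otimes^{\mathbb L}_{\C G}V&\cong (H\otimes^{\mathbb L}_{\C B}\C_\chi)\otimes^{\mathbb L}_{\C[G/B]}V' && \text{by Hochschild-Serre}\\
&\cong H'\otimes^{\mathbb L}_{\C[G/B]}V' && \text{by \eqref{eq: flat along B}}\\
&\cong H'\otimes_{\C[G/B]}V' && \text{by the choice of $V'$.}\qedhere
\end{align*}
\end{proof}

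\begin{theorem}\label{thm: lower bound}
Let $X$ be a finite complex, $G$ a virtually polycyclic group, and $f:X\to BG$ a map. Suppose that $f^*\alpha\neq 0$ for some representation $W$ of $G$ and some $\alpha\in H^m(G;W)$. Then
\[
\rdim \Loc^w(X)\geq m .
\]
\end{theorem}
\begin{proof}
Let $K\in \Loc^w(X)$. Then $f_!K$ is a perfect complex of $\C G$-modules, so $H=\Hom^*(f_!K,\C G)$ is a finitely generated right module. If $Y$ is a module with $\Tor^{\C G}_{>0}(H,Y)=0$, the K\"unneth spectral sequence gives a natural isomorphism
\begin{equation}\label{eq: Kunneth}
\Hom^*(f_!K,Y)\cong H\otimes_{\C G}Y .
\end{equation}

Take $V$ as in Proposition~\ref{prop: general point}. Put $Y_0=V$, and choose exact sequences
\[
0\to Y_{j+1}\to F_j\to Y_j\to 0
\]
with $F_j$ free. By dimension shifting, \eqref{eq: Kunneth} applies to every $Y_j$. Hence $\Hom^*(f_!K,F_j)\to \Hom^*(f_!K,Y_j)$ is surjective, and the connecting map $\delta_j:Y_j\to Y_{j+1}[1]$ is $f_!K$-ghost. By adjunction, $f^*\delta_j$ is $K$-ghost.

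Every class in $\Ext^m_{\C G}(V,W\otimes V)$ factors through $\delta=\delta_{m-1}\cdots\delta_0$. In particular $\alpha\otimes\mathrm{id}_V$ does. The pullback $f^*\alpha\otimes\mathrm{id}_{f^*V}$ is nonzero, because its partial trace over $f^*V$ is $(\dim V)f^*\alpha$. Therefore $f^*\delta\neq 0$. Its source $f^*V$ has finite rank and so is compact. Now (F1) gives $t(K)\geq m$.
\end{proof}

The next bound does not involve the fundamental group. It uses Koszul complexes on high powers of central elements, as in the work of Olander, Letz and Mifune \cite{Ola21, Let25, Mif26}.

\begin{proposition}\label{prop: spheres}
Let $Y=S^{n_1}\times\dots\times S^{n_m}$ with all $n_i\geq 1$. If a finite complex $X$ has a map $f:X\to Y$ that is nonzero on $H_{\dim Y}(-;\C)$, then $\rdim \Loc^w(X)\geq m$.
\end{proposition}
\begin{proof}
We first check that $f^*$ is faithful. Poincar\'e duality identifies $\Hom(\C_Y,f_!\C_X)$ with $H_{\dim Y}(X)$, so by hypothesis the counit $f_!\C_X\to\C_Y$ splits. By the projection formula, the identity is then a summand of $f_!f^*$.

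We have $C_*(\Omega Y)\simeq A=A_1\otimes\dots\otimes A_m$, where $A_i=\C[t_i^{\pm1}]$ if $n_i=1$ and $A_i$ is free on one generator $x_i$ otherwise. Put $z_i=t_i-1$ or $z_i=x_i^2$ respectively. The $z_i$ are central of even degree. Together with the $t_i^{-1}$, they generate a noetherian commutative ring over which $A$ is finite.

Let $K\in \Loc^w(X)$. We choose $N_1,\dots,N_m\geq 1$ in turn, and put $V_j=A/(z_1^{N_1},\dots,z_j^{N_j})$. The module $\Hom^*(f_!K,V_{j-1})$ is noetherian. So we can choose $N_j$ such that $z_j^{N_j-1}$ kills its $z_j$-power torsion.

Up to shifts, $V_j$ is the cone of $z_j^{N_j}$ on $V_{j-1}$. Let $\delta_j$ be the connecting map from $V_j$ to a shift of $V_{j-1}$. Since $z_j^{N_j}\delta_j=0$, the map $g_j=z_j^{N_j-1}\delta_j$ is $f_!K$-ghost. Up to sign, $g_1\cdots g_m$ is the tensor product over $\C$ of the corresponding maps for the algebras $A_i$. Each of those is nonzero, because $z_i^{N_i-1}\notin z_i^{N_i}A_i$.

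Hence $f^*(g_1\cdots g_m)$ is a nonzero composite of $m$ $K$-ghost maps. Its source is compact, since $V_m$ is finite-dimensional, and (F1) applies.
\end{proof}

We turn to upper bounds. The first is the analogue for local systems of a familiar fact about Lusternik-Schnirelmann category (compare \cite{KR06}).

\begin{proposition}\label{prop: inessential}
If a closed oriented $n$-manifold $M$ is not essential, then $t(\cP)\leq n-1$.
\end{proposition}
\begin{proof}
Put $\pi=\pi_1M$, and let $c:M\to B\pi$ be the classifying map. Complete the augmentation to a triangle
\[
J\to\cP\to\C_M\xrightarrow{\gamma}J[1].
\]
The object $J$ lies in degrees $\leq 0$, and $\cH^0(J)$ is the augmentation ideal $I\subset\C\pi$. Under $J\to I$ the class $\gamma$ goes to $c^*\beta$, where $\beta\in H^1(\pi;I)$ is the class of the extension $\C\pi$. By Poincar\'e duality,
\[
\Hom(\C_M,J^{\otimes n}[n])\cong H_0(M;J^{\otimes n})\cong H_0(\pi;I^{\otimes n}),
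\]
and $\gamma^{\otimes n}$ corresponds to $\beta^n\cap c_*[M]=0$.

So $\C_M$ is a summand of the fiber of $\gamma^{\otimes n}$. This fiber has an $n$-step filtration by shifts of the objects $\cP\otimes J^{\otimes j}$. Now apply \eqref{eq: unit}.
\end{proof}

The second bound applies to essential manifolds as well. It uses a generator other than the probe.

\begin{theorem}\label{thm: finite quotients}
Let $M$ be a closed manifold of dimension $n\geq 2$. If $\pi_1M$ has only finitely many subgroups of finite index, then $\rdim \Loc^w(M)\leq n-1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem: reductions}(2), we may assume that $\pi=\pi_1M$ has no proper subgroup of finite index. Then $M$ is orientable. Finitely generated linear groups are residually finite, so every finite-dimensional representation of $\pi$ is trivial.

Triangulate $M$ and put $F_j=\bigoplus_{\dim\sigma=j}\cP_\sigma$. Let $C$ be the pushforward to $M$ of the constant local system on the $(n-2)$-skeleton, and put $Q=\cone(C\to\C_M)$. Then $C\in\langle\cP\rangle_{n-1}$, and there is a triangle
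\begin{equation}\label{eq: top layers}
F_{n-1}[n-1]\to Q\to F_n[n]\xrightarrow{\partial}F_{n-1}[n].
\end{equation}
We show that every compact $E$ lies in $\langle\cP\oplus Q\rangle_n$.

\emph{Step 1: we have $Q\otimes E\cong Q\otimes\cH$, where $\cH=\bigoplus_j\cH^j(E)[-j]$.} Let $i:U\to M$ be the inclusion of the closed complement of a regular neighborhood of the $(n-2)$-skeleton. By excision, $Q\cong i_!Q_0$, where $Q_0$ is the cone of the map from the pushforward of $\C_{\partial U}$ to $\C_U$. The space $U$ deformation retracts onto the dual graph of the triangulation. The group algebra of a free group is hereditary, so $i^*E\cong i^*\cH$. The projection formula gives the claim.

\emph{Step 2: removing the invariants.} Let $\cH_0\subset\cH$ be the $\pi$-invariants, and put $\cH'=\cH/\cH_0$. Then $\cH'$ has no nonzero invariants. Indeed, suppose that $v\in\cH$ is invariant modulo $\cH_0$. Then $g\mapsto gv-v$ is a homomorphism from $\pi$ to a vector space, and it vanishes because $\pi$ is perfect.

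Hence $\cH'$ has no nonzero finite-dimensional subrepresentation. For any representation $N$, an invariant tensor in $N\otimes\cH'$ defines an equivariant map $N^*\to\cH'$ of finite rank. Therefore
\begin{equation}\label{eq: no invariants}
(N\otimes\cH')^\pi=0 .
\end{equation}

\emph{Step 3: every map $u:E\to Q\otimes\cH$ factors through a sum of shifts of $\cP$ and $Q$.} Let $N$ be the graded representation given by $N_x=\Hom^*(E,\cP_x)$. Since $E$ is compact,
\[
\Hom^*(E,F_j\otimes\cH')=\bigoplus_{\dim\sigma=j}N_\sigma\otimes\cH'_\sigma ,
\]
and $\partial$ induces the simplicial boundary map with coefficients in $N\otimes\cH'$. Its kernel on $n$-chains is
\begin{align*}
H_n(M;N\otimes\cH')&\cong (N\otimes\cH')^\pi && \text{by Poincar\'e duality}\\
&=0 && \text{by \eqref{eq: no invariants}.}
\end{align*}
By \eqref{eq: top layers}, the composite $E\to Q\otimes\cH'$ therefore lifts to $F_{n-1}[n-1]\otimes\cH'$. It lifts further to $F_{n-1}[n-1]\otimes\cH$, since $F_{n-1}\otimes\cH\to F_{n-1}\otimes\cH'$ is a split surjection. The difference between $u$ and the image of this lift factors through $Q\otimes\cH_0$. So $u$ factors through
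\[
T=(F_{n-1}[n-1]\otimes\cH)\oplus(Q\otimes\cH_0),
\]
which is a sum of shifts of $\cP$ and $Q$.

\emph{Step 4: conclusion.} By Steps 1 and 3, the second map in the triangle $C\otimes E\to E\to Q\otimes E$ factors through $T$. Hence $E$ is a summand of the homotopy fiber product $E'=E\times_{Q\otimes E}T$. This object sits in a triangle
\[
C\otimes E\to E'\to T
\]
with $C\otimes E\in\langle\cP\rangle^\diamond_{n-1}$. So $E\in\langle\cP\oplus Q\rangle^\diamond_n$, and (F2) finishes the proof.
\end{proof}

\begin{example}\label{ex: Thompson}
Thompson's group $\mathsf T$ is finitely presented, infinite and simple. Its rational homology is nonzero in every even degree \cite{GS87}. Let $n\geq 4$ be even. By Thom's theorem, some nonzero class in $H_n(\mathsf T;\Q)$ is represented by a closed oriented manifold $M\to B\mathsf T$. Surgery in dimensions $0$ and $1$ makes this map an isomorphism on fundamental groups. Then $M$ is essential, but $\rdim \Loc^w(M)\leq n-1$.
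\end{example}

\section{Application to closed manifolds}

To apply Theorem~\ref{thm: lower bound}, we must detect cohomology classes in virtually polycyclic groups. We begin with special groups.

A finite-dimensional representation of a group is \newterm{virtually unipotent} if a subgroup of finite index acts by unipotent matrices. Such representations are closed under subquotients, extensions, pullback along homomorphisms, and induction from subgroups of finite index. The following definition is modeled on Serre's good groups \cite[I.2.6]{Ser97}. See \cite{KPT09} for the version with all finite-dimensional representations.

\begin{definition}
A finitely generated group $G$ is \newterm{unipotently good} if the following holds. For every virtually unipotent $N$ and every $\alpha\in H^j(G;N)$ with $j\geq 1$, some embedding $N\hookrightarrow N'$ into a virtually unipotent representation sends $\alpha$ to zero.
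\end{definition}

The condition is automatic for $j=1$, since one can take for $N'$ the extension defined by $\alpha$.

\begin{lemma}\label{lem: inflation}
If $G$ is unipotently good and $N$ is virtually unipotent, then every $\alpha\in H^m(G;N)$ is inflated from a virtually nilpotent quotient of $G$.
\end{lemma}
\begin{proof}
We show by induction on $m$ that $\alpha$ is inflated from the image of $G$ in $\GL(N\oplus W)$, for some virtually unipotent $W$. That image is virtually nilpotent by Kolchin's theorem.

For $m=0$ take $W=0$. For $m\geq 1$, choose $N\hookrightarrow N'$ killing $\alpha$. Then $\alpha$ is the image under the connecting map of a class $\alpha'\in H^{m-1}(G;N'/N)$. If $W'$ works for $\alpha'$, then $W=N'\oplus W'$ works for $\alpha$.
\end{proof}

\begin{lemma}\label{lem: closure}
Unipotent goodness passes to retracts, to subgroups of finite index, and to overgroups of finite index.
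\end{lemma}
\begin{proof}
Let $r:G\to H$ be a retraction with $G$ good, and let $\alpha\in H^j(H;N)$. Kill $r^*\alpha$ by an embedding of $r^*N$, and restrict this embedding to $H$.

Now let $H$ have finite index in $G$, so that induction and coinduction agree. Suppose that $G$ is good and let $\alpha\in H^j(H;N)\cong H^j(G;\Ind N)$. Kill it by an embedding $\Ind N\hookrightarrow N'$. The pushout of this embedding along the $H$-map $\Ind N\to N$ kills $\alpha$.

Finally, suppose that $H$ is good and let $\alpha\in H^j(G;N)$. Kill $\alpha|_H$ by an embedding $N|_H\hookrightarrow N'$. By Shapiro's lemma, the adjoint embedding $N\hookrightarrow\Ind N'$ kills $\alpha$.
\end{proof}

\begin{lemma}\label{lem: retract}
Let $r:G\to H$ be a retraction onto a unipotently good subgroup. Let $N$ be a virtually unipotent representation of $G$, and let $\beta\in H^j(H;N)$ with $j\geq 1$. Then $\beta$ is killed by an embedding $N\hookrightarrow N'$ of virtually unipotent representations of $G$.
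\end{lemma}
\begin{proof}
Choose an embedding $N|_H\hookrightarrow W$ of virtually unipotent representations of $H$ that kills $\beta$. Let $G$ act on $N\oplus r^*N\oplus r^*W$, and let $\overline G\supset\overline H$ be the Zariski closures of the images of $G$ and $H$ in
\[
\GL(N)\times\GL(N)\times\GL(W).
\]
The identity component of $\overline G$ is unipotent. So every finite-dimensional rational representation of $\overline G$ is virtually unipotent.

The map $(a,b,c)\mapsto(b,b,c)$ is a retraction of $\overline G$ onto $\overline H$. Hence the coordinate ring $\mathcal O(\overline G)$, as a representation of $\overline H$, is a direct sum of copies of $\mathcal O(\overline H)$. It is therefore an injective rational $\overline H$-module.

Embed $N$ in $\mathcal O(\overline G)^{\oplus d}$ as a representation of $\overline G$. By injectivity, this embedding extends to an $\overline H$-map on $W$. Take for $N'$ the $\overline G$-subrepresentation generated by the image of $W$. It is finite-dimensional, and the map $N\to N'$ factors through $W$ over $H$.
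\end{proof}

A group is \newterm{virtually compact special} if a subgroup of finite index is the fundamental group of a compact special cube complex. We need only one consequence of this definition, due to Haglund-Wise \cite[\S\S3, 4, 6]{HW08}. Such a group has a subgroup of finite index that is a retract of a finite index subgroup of a finitely generated right-angled Artin group.

\begin{proposition}\label{prop: special}
Virtually compact special groups are unipotently good.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem: closure}, it suffices to treat the right-angled Artin group $G$ of a finite graph. We use induction on the number of vertices. Choose a vertex $v$. Let $A$ be the subgroup generated by the other vertices, and let $B$ be the subgroup generated by the neighbors of $v$. Both are retracts of $G$, and both are good by induction.

The group $G$ is an HNN extension of $A$ over $B$. So there is an exact sequence, natural in $N$,
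\[
H^{j-1}(B;N)\to H^j(G;N)\to H^j(A;N).
\]
Let $\alpha\in H^j(G;N)$ with $j\geq 2$. By Lemma~\ref{lem: retract}, after enlarging $N$ we have $\alpha|_A=0$. Then $\alpha$ comes from a class in $H^{j-1}(B;N)$. Since $j-1\geq 1$, a second application of Lemma~\ref{lem: retract} kills that class, and $\alpha$ with it.
\end{proof}

The fundamental group of a $3$-manifold need not be virtually compact special or virtually polycyclic, so we argue directly.

\begin{proposition}\label{prop: three}
Every closed orientable aspherical $3$-manifold has a finite cover $M$ with a map $f:M\to BG$, where $G$ is polycyclic and $f^*$ is nonzero on $H^3(G;\C)$.
\end{proposition}
\begin{proof}
By geometrization (see \cite{AFW15}), the manifold is Seifert fibered, is a Sol manifold, is a non-geometric graph manifold, or has a hyperbolic piece. Sol manifolds virtually fiber over the circle. So do closed manifolds with a hyperbolic piece, by Agol \cite{Ago13} and Przytycki-Wise \cite{PW18}. This leaves three cases.

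\emph{Fibered manifolds.} Let $M$ fiber over $S^1$ with fiber a closed oriented surface $\Sigma$ of genus $g\geq 1$. The group
\[
G=\pi_1M/[\pi_1\Sigma,\pi_1\Sigma]\cong\Z^{2g}\rtimes\Z
\]
is polycyclic. The map $H^2(\Z^{2g})\to H^2(\Sigma)$ is onto, and the Wang map $H^2(\Sigma)\to H^3(M)$ is an isomorphism. By naturality of the Wang sequence, $H^3(G)\to H^3(M)$ is onto.

\emph{Seifert manifolds.} A finite cover $M$ is an oriented circle bundle over a closed oriented surface $\Sigma$ of positive genus. A map $\Sigma\to T^2$ of degree one is an isomorphism on $H^2(-;\Z)$. So $M$ is pulled back from a circle bundle over $T^2$, and it maps to the total space with degree one. That total space is aspherical, with nilpotent fundamental group.

\emph{Non-geometric graph manifolds.} By \cite[Lemma 2.1]{KL98}, a finite cover $M$ is glued along tori from pieces $M_v=\Sigma_v\times S^1$, where each $\Sigma_v$ is oriented, has positive genus and has nonempty boundary. On each torus, the fibers from the two sides are linearly independent in homology.

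Choose a smooth map $\Sigma_v\to T^2=\mathbb R^2/\Z^2$ of degree one that is $0$ near $\partial\Sigma_v$. Compose it with the projection from $M_v$ and extend by $0$. This gives $\varphi_v:M\to T^2$, and we put $\omega_v=\varphi_v^*(dx\wedge dy)$.

Suppose that some $\omega_v$ is not exact. By Poincar\'e duality there is a map $\theta:M\to S^1$ with $\int\omega_v\wedge d\theta\neq 0$. Then $(\varphi_v,\theta):M\to T^3$ has nonzero degree, and we are done.

Otherwise write $\omega_v=d\gamma_v$ for all $v$, and put
\[
q_{vw}=\int_M\gamma_v\wedge\omega_w .
\]
This matrix is symmetric, by Stokes' theorem. We claim that it is nonzero. The form $\omega_v$ vanishes on vertical annuli in $M_w$. So $\gamma_v$ has the same period on all fibers of $M_w$, and this period is $\pm q_{vw}$. Fix $v$, and suppose that $q_{vw}=0$ for all $w$. On each boundary torus of $M_v$, the form $\gamma_v$ is then closed with two independent vanishing periods, and so it is exact there. This contradicts
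\[
1=\int_{\Sigma_v}\omega_v=\int_{\partial\Sigma_v}\gamma_v ,
\]
and the claim follows.

Choose integers $c_v$ with $\sum c_vc_wq_{vw}\neq 0$, all divisible by the order of the torsion subgroup of $H^2(M;\Z)$. Let $\varphi:M\to T^2$ be given on $M_v$ by $\varphi_v$ followed by $(x,y)\mapsto(c_vx,y)$. Then $\varphi^*(dx\wedge dy)=\sum c_v\omega_v$. Each $\varphi_v$ pulls the generator of $H^2(T^2;\Z)$ back to a torsion class, so $\varphi$ pulls it back to zero.

Hence $\varphi$ lifts to a map $f:M\to Y$, where $Y\to T^2$ is the circle bundle of Euler number one. Let $\eta$ be a connection form on $Y$ with $d\eta=dx\wedge dy$. Then $f^*\eta$ differs from $\sum c_v\gamma_v$ by a closed form, and so
\[
\int_Mf^*(\eta\wedge d\eta)=\sum_{v,w} c_vc_wq_{vw}\neq 0 .
\]
Thus $f$ has nonzero degree. The manifold $Y$ is aspherical, with nilpotent fundamental group.
\end{proof}

\begin{corollary}\label{cor: three}
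For a closed $3$-manifold $M$,
\[
\rdim \Loc^w(M)=\begin{cases}1&\text{if $\pi_1M$ is finite,}\\ 2&\text{if $\pi_1M$ is infinite and virtually free,}\\ 3&\text{otherwise.}\end{cases}
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lem: reductions}(2) we may pass to finite covers. In particular we may assume that $M$ is orientable.

If $\pi_1M$ is finite, we may assume that $M\simeq S^3$. This space has two cells, so \eqref{eq: unit} gives the upper bound. Proposition~\ref{prop: spheres} gives the lower bound.

If $\pi_1M$ is infinite and virtually free, we may assume that it is free. Then $M$ is not essential, and Proposition~\ref{prop: inessential} gives the upper bound. Moreover $S^1\times S^2$ is a prime summand of $M$, so $M$ maps to it with degree one. Proposition~\ref{prop: spheres} gives the lower bound.

A closed orientable prime $3$-manifold is $S^1\times S^2$, has finite fundamental group, or is aspherical. A free product of finitely many finite or infinite cyclic groups is virtually free. So in the last case $M$ has an aspherical prime summand, and maps to it with degree one. Pull back the finite cover given by Proposition~\ref{prop: three} along this map, and apply Theorem~\ref{thm: lower bound} with $m=3$.
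\end{proof}

We can now prove the main result.

\begin{corollary}\label{cor: main}
Let $M$ be a closed oriented $n$-manifold. Suppose that $\pi_1M$ is virtually compact special or virtually polycyclic, or that $n\leq 3$. The following are equivalent.
\begin{enumerate}
\item $M$ is essential.
\item $\rdim \Loc^w(M)=n$.
\item $\rdim Sh^w_\Lambda(M)=n$ for every Lagrangian skeleton $\Lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
Conditions (2) and (3) are equivalent by Lemma~\ref{lem: reductions}(1), since the zero section is a skeleton. Condition (2) implies (1) by Proposition~\ref{prop: inessential}.

Assume (1), so that some $\alpha\in H^n(\pi_1M;\C)$ pulls back nontrivially to $M$. If $\pi_1M$ is virtually polycyclic, Theorem~\ref{thm: lower bound} gives (2). If $\pi_1M$ is virtually compact special, then $\alpha$ is inflated from a virtually nilpotent quotient, by Proposition~\ref{prop: special} and Lemma~\ref{lem: inflation}. This quotient is finitely generated and hence virtually polycyclic, so Theorem~\ref{thm: lower bound} applies again.

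For $n\leq 2$, an essential manifold maps to $T^n$ with degree one, and the same theorem applies. For $n=3$, the group $\pi_1M$ is not virtually free because $H^3(\pi_1M;\C)\neq 0$, and Corollary~\ref{cor: three} applies.
\end{proof}

The polycyclic case also gives an analogue of Orlov's conjecture for a class of noncommutative rings. Recall that $h(G)$ is the Krull dimension of $\C G$ \cite{Smi72}.

\begin{corollary}
For every virtually polycyclic group $G$, we have $\rdim\Perf(\C G)=h(G)$.
\end{corollary}
\begin{proof}
We have $\Perf(\C G)=\Loc^w(BG)$, so by Lemma~\ref{lem: reductions}(2) we may assume that $G$ is poly-$\Z$. As an iterated mapping torus, $BG$ is then a finite Poincar\'e complex of dimension $h(G)$. The upper bound follows from \eqref{eq: unit}. The lower bound is Theorem~\ref{thm: lower bound}, applied to the identity map and the top class with coefficients in the orientation character.
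\end{proof}

Finally, we return to Conjecture~\ref{conj: HHL}.

\begin{corollary}\label{cor: cup length}
\leavevmode
\begin{enumerate}
\item If a finite complex $X$ has $m$ classes of odd degree in $H^*(X;\C)$ with nonzero product, then $\rdim \Loc^w(X)\geq m$.
\item For every $n\geq 1$, we have $\rdim \Loc^w(\mathbb{CP}^n)=1$. Since $\mathbb{CP}^n$ has cup length $n$, Conjecture~\ref{conj: HHL} is false.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) we may take the classes to be rational, by multilinearity. By Serre's theorem, a nonzero multiple of a rational class of odd degree on a finite complex is pulled back from a sphere. Now apply Proposition~\ref{prop: spheres}.

In (2) the lower bound is Proposition~\ref{prop: spheres}, applied to a map $\mathbb{CP}^n\to S^{2n}$ of degree one. For the upper bound, recall that the cochains on $\mathbb{CP}^n$ are quasi-isomorphic to $R=\C[x]/(x^{n+1})$, with $x$ in degree $2$. Since $\mathbb{CP}^n$ is simply connected, the Eilenberg-Moore theorem identifies $C_*(\Omega\mathbb{CP}^n)$ with the derived endomorphisms of the $R$-module $\C$ (see \cite[\S4.22]{DGI06}). So $\Hom(-,\C_{\mathbb{CP}^n})$ is an anti-equivalence from $\Loc^w(\mathbb{CP}^n)$ onto the thick subcategory of dg $R$-modules generated by $\C$. This subcategory contains all finite-dimensional dg modules.

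Let $N$ be an object of this subcategory. Its cohomology is finite-dimensional, so its minimal semifree model is bounded below and finite-dimensional in each degree. For large $s$, the part of this model in degrees above $s$, together with a complement to the cycles in degree $s$, is an acyclic dg submodule. Dividing by it, we may assume that $N$ is finite-dimensional.

Let $Z\subset N$ be the cycles. Both $Z$ and $N/Z$ have zero differential, so they are finite sums of shifts of the modules $R/(x^j)$. Hence
\[
N\in\Big\langle\bigoplus_{j=1}^{n+1}R/(x^j)\Big\rangle_2 .\qedhere
\]
\end{proof}

\begin{remark}
The proof of Corollary~\ref{cor: main} gives $\rdim Sh^w_\Lambda(M)=\dim M$ whenever the fundamental class of a finite oriented cover of $M$ has nonzero image in the homology of some virtually polycyclic or virtually compact special group. By Lemma~\ref{lem: inflation}, virtually polycyclic groups suffice here. The condition therefore passes to products, and to any manifold that maps to $M$ with nonzero degree. We do not know whether the equality holds for every closed aspherical manifold with residually finite fundamental group.
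\end{remark}

\end{document}
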